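\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\poly}{\Delta^{O(1)}}
\newcommand{\eps}{\varepsilon}

\title{Zero-sum Ramsey numbers of sparse graphs: arbitrary groups,\\ the optimal constant, and bounded degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph and $\Gamma$ a finite group whose order divides $e(G)$. Katz, Lian, Malekshahian and Shapiro showed that the zero-sum Ramsey number $R(G,\Gamma)$ is at most $C(\Delta)n$ when $G$ has maximum degree $\Delta$ and $\Gamma$ is abelian.

We prove the same bound for every finite group, answering their question. For abelian groups and large $n$ we obtain $C(\Delta)=2^{O(\Delta)}$, which is optimal up to the constant in the exponent. Finally, for all cyclic groups we prove their conjecture that bounded degeneracy suffices for a linear bound.
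\end{abstract}

\section{Introduction}

The Ramsey number $R_r(G)$ is the least $N$ for which every $r$-coloring of the edges of $K_N$ has a monochromatic copy of $G$. For fixed $r$ it is linear in $v(G)$ when $G$ is sparse. Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} proved this for bounded degree, and Lee \cite{Lee} settled the Burr--Erd\H{o}s conjecture by proving it for bounded degeneracy. We study an algebraic counterpart, which Bialostocki and Dierker \cite{BD} modelled on the Erd\H{o}s--Ginzburg--Ziv theorem and Caro \cite{Caro} extended to non-abelian groups.

\begin{defn}
Let $\Gamma$ be a finite group whose order divides $e(G)$. A copy of $G$ in a $\Gamma$-edge-colored complete graph is \emph{zero-sum} if the product of its edge colors, in some order, is the identity. We write $R(G,\Gamma)$ for the least $N$ such that every coloring $c:E(K_N)\to\Gamma$ has a zero-sum copy of $G$.
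\end{defn}

Always $R(G,\Gamma)\le R_{|\Gamma|}(G)$, and colorings by $0$ and $1$ show that $R(G,\ZZ_{e(G)})\ge R_2(G)$. See \cite{survey} for the early results.

Katz, Lian, Malekshahian and Shapiro \cite{KLMS} proved that $R(G,\Gamma)\le C(\Delta)v(G)$ for abelian $\Gamma$ and graphs of maximum degree $\Delta$. Their constant is $\Delta^{42\Delta^6}$ times the classical constant for $200\Delta^{12}$ colors. They asked whether commutativity is needed \cite[Problem 2]{KLMS}. It is not.

\begin{theorem}\label{thm:all}
For every $\Delta$ there is $C(\Delta)$ such that $R(G,\Gamma)\le C(\Delta)v(G)$ for every graph $G$ of maximum degree at most $\Delta$ and every finite group $\Gamma$ whose order divides $e(G)$.
\end{theorem}

For abelian groups we determine how the constant grows.

\begin{theorem}\label{thm:opt}
There is an absolute constant $C$ such that $R(G,\Gamma)\le 2^{C\Delta}v(G)$ for every graph $G$ of maximum degree at most $\Delta$ with $v(G)\ge n_0(\Delta)$ and every abelian group $\Gamma$ whose order divides $e(G)$.
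\end{theorem}

This is sharp apart from the value of $C$, since Graham, R\"odl and Ruci\'nski \cite{GRR} found arbitrarily large graphs of maximum degree $\Delta$ with $R_2(G)\ge2^{\Omega(\Delta)}v(G)$.

It is conjectured in \cite[Conjecture 1]{KLMS} that, for abelian groups, bounded degree can be weakened to bounded degeneracy. Following work of Colucci and D'Emidio \cite{CD} on forests, Shapiro \cite{Sh} proved $R(G,\ZZ_p)\le v(G)+(3d+3)p$ for $d$-degenerate $G$ and primes $p\mid e(G)$ with $2d<p\le e(G)/(2d(d+1)^2)$. See also Heath and Simmons \cite{HS} for prime moduli. We prove the conjecture for all cyclic groups.

\begin{theorem}\label{thm:deg}
For every $d$ there is $C(d)$ such that $R(G,\ZZ_k)\le C(d)v(G)$ for every $d$-degenerate graph $G$ and every $k$ dividing $e(G)$.
\end{theorem}

The case $k=e(G)$ contains the Burr--Erd\H{o}s conjecture. We do not settle the conjecture of \cite{KLMS} for non-cyclic groups.

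\subsection{Terminology and notation}

Throughout, $G$ has $n$ vertices and $m$ edges. We may assume that $G$ has no isolated vertices and, since $R(G,\Gamma)\le R_m(G)$, that $m$ is large in terms of $\Delta$ or $d$. We suppose for a contradiction that $c$ is a coloring with no zero-sum copy of $G$.

Abelian groups are written additively. We write $A/K$ for the image of a set $A$ modulo a subgroup $K$. The \emph{alternating sum} of a $4$-cycle $uwu'w'$ is $c(uw)-c(u'w)+c(u'w')-c(uw')$.

\subsection{Organization}

Section \ref{sec:outline} sketches the arguments and Section \ref{sec:tools} lists the tools. Theorems \ref{thm:all} and \ref{thm:opt} are proved in Sections \ref{sec:grow} and \ref{sec:opt}. Sections \ref{sec:schemes}--\ref{sec:final} prove Theorem \ref{thm:deg} and are independent of those two. Open problems follow in Section \ref{sec:conc}, and the Appendix proves an embedding lemma.

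\section{Intuition and proof outline}\label{sec:outline}

As in \cite{CD,KLMS,Sh}, we give some independent vertices of $G$ several candidate images, so that the attainable totals form a sumset. From \cite{KLMS} we also take the idea of a minimal well-behaved structure, and that of grouping vertices of $G$ so that vertex weights cancel.

For bounded degree, we enlarge the set $S$ of attainable products greedily. In place of Kneser's theorem we use the subadditive function $|Sg\triangle S|$, a device going back to Erd\H{o}s and Heilbronn \cite{EH}. If $S$ stops growing, minimality forces the balls of this function to grow linearly, and then a large vertex set spans few colors. In the abelian case the colors essentially become small integers. An intermediate value argument then leaves only an absolute constant number of them for Ramsey's theorem to handle.

In a degenerate graph, a handful of vertices may cover all edges. Their images alone then decide which subgroup can be generated. We attach a subgroup $H(u)$ to each host vertex $u$. We then find a set $Y$ and a subgroup $H$ such that $Y$ is almost monochromatic modulo $H$, while typical tuples from $Y$ generate all of $H$. If a vertex cover of $G$ fits inside $Y$, we put it there. Otherwise $G$ has a large matching, which supplies the missing flexibility.

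\section{Algebraic and embedding tools}\label{sec:tools}

\begin{theorem}[Kneser \cite{Kn}]\label{kneser}
Let $A_1,\dots,A_r$ be non-empty subsets of a finite abelian group $\Gamma$, and let $K$ be the stabilizer of their sum. Then $\sum_i(|A_i/K|-1)<|\Gamma/K|$.
\end{theorem}

\begin{theorem}[van Emde Boas and Kruyswijk; see {\cite[Theorem 1.1]{AGP}}]\label{dav}
In a finite abelian group $Z$ of exponent at most $D$, a sequence with no non-empty zero-sum subsequence has length less than $D(1+\ln|Z|)$.
\end{theorem}

\begin{theorem}[Banaszczyk \cite{Ban}]\label{transfer}
If a full-rank lattice in $\mathbb R^r$ has covering radius $\mu$, then its dual contains a non-zero vector of length at most $r/(2\mu)$.
\end{theorem}

\begin{theorem}[Dragani\'c and Sudakov \cite{DS}]\label{DS}
For $r\ge2$, every $n$-vertex graph $G$ of maximum degree at most $\Delta$ has $R_r(G)\le r^{8r\Delta}n$.
\end{theorem}

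\begin{theorem}[Fox and Sudakov \cite{FS}]\label{FS}
A graph of density at least $\rho$ on at least $8\Delta\rho^{-\Delta}n$ vertices contains every $n$-vertex bipartite graph of maximum degree at most $\Delta$.
\end{theorem}

The following variant of Lee's theorem is proved in the Appendix.

\begin{lemma}\label{cliques}
For every $d$ there is $q$ with the following property. For every $\alpha>0$, a graph on $N\ge C(d,\alpha)n$ vertices with at least $\alpha N^q$ cliques of order $q$ contains every $d$-degenerate graph on $n$ vertices.
\end{lemma}

\section{Growing a product set}\label{sec:grow}

Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge2$, and let $\Gamma$ be any group of order dividing $m$. The host has $N\ge\Delta^Cm$ vertices for a large absolute constant $C$. Implied constants in $\poly$ are absolute.

\subsection{Sites and moves}

Call a degree \emph{common} if at least $n/(2\Delta(\Delta+1))$ vertices have it. At least $n/2$ vertices have only neighbors of common degree. Among them choose $\lfloor n/(10\Delta^4)\rfloor$ \emph{sites}, all of one degree $D$ and at pairwise distance at least $3$. Give each neighbor of a site $D-1$ \emph{partners} of its own degree. There is room to keep all sites, neighbors and partners distinct.

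Let $X$ be a set of host vertices, and let $H\trianglelefteq L\le\Gamma$ with $L/H$ abelian. We call $(X,L,H)$ \emph{well-behaved} if all colors on $X$ lie in $L$,
\[
|X|\ge N-200\Delta^3\left(m-|H|+m/|H|\right),
\]
and there are $s\in L$ and $a:X\to L$ such that, for distinct $u,w\in X$,
\[
c(uw)\equiv s\,a(u)a(w)\quad\text{and}\quad a(u)^D\equiv1\pmod H.
\]
The whole host is well-behaved with $L=H=\Gamma$. Fix a well-behaved triple with $|H|$ minimal. A \emph{class} is a fiber of $a$ modulo $H$.

We keep a \emph{pool} of unused vertices of $X$, and discard a class whenever fewer than $10\Delta^2$ of its vertices remain. A \emph{move} takes one or two unused sites. For each, it chooses images of the $D$ neighbors and two candidate images of the site, all distinct and in the pool. It then maps the partners of each neighbor into the class of that neighbor's image. A move costs at most $50\Delta^3$ pool vertices.

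After any moves, we can complete the embedding so that the total product lies in $H$ for all choices of candidates. Split the remaining vertices into $D$-sets of equal degree and one leftover set of size less than $\Delta^2$, and map each set into a single class. The degree sum of the leftover set is $2m$ modulo $D$, and $|L/H|$ divides $m$. Hence the total, which is $s^m\prod_v a(\varphi(v))^{\deg v}$ modulo $H$, is trivial. The same holds if all remaining vertices go into one class.

We run two phases. In each, let $S$ be the set of products of the colors at the sites used in that phase, over all orderings and all choices of candidates. Initially $S=\{1\}$, and $S$ always lies in one coset of $H$. Put $\beta=100\Delta^5$, and
\[
t=0\ \text{ if }|S|\le m/\beta,\qquad t=\beta\ \text{ otherwise}.
\]
While $|S|\le|H|/2$, we make a move that increases $|S|$ by more than $t$, if there is one. A phase has at most $2m/\beta+2$ moves, so sites remain available. The two phases have at most $|H|$ moves in total.

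If both phases reach $|S|>|H|/2$, the product of the two sets is a whole coset of $H$, and completing the embedding gives a zero-sum copy. So some phase gets stuck. Fix $S$, $t$ and the pool at that moment. By a \emph{color} we now mean the color of an edge in the pool.

\subsection{If the process gets stuck}

Put $\|g\|=|Sg\triangle S|$ and $Q_r=\{g\in H:\|g\|\le r\}$. Then $\|gh\|\le\|g\|+\|h\|$ and $\|g^{-1}\|=\|g\|$. Any move gives a set of size at most $|S|+t$, so two translates of $S$ inside that set differ in at most $2t$ elements. This has three consequences.
\begin{enumerate}
\item[(a)] Each color $x$ has $|xS\triangle Sx|\le2t$, since it can be placed just before or just after the old factors. So conjugation by $x^{\pm1}$ changes $\|\cdot\|$ by at most $4t$.
\item[(b)] For distinct pool vertices $u_1,\dots,u_D,w,w'$, the \emph{star ratio} $\prod_ic(u_iw)\cdot(\prod_ic(u_iw'))^{-1}$ lies in $Q_{2t}$.
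\item[(c)] Any two colors satisfy $xx'(x'x)^{-1}\in Q_{8t}$. Indeed, their edges can be used in one move, unless $D=1$ and the edges meet. In that case $x\in Q_{2t}x'$ by (b), and (a) applies.
\end{enumerate}

Let $X_1$ be obtained from the pool by deleting at most $\sqrt m$ vertices. Treat the colors for a moment as commuting symbols. The alternating sum of a $4$-cycle in $X_1$ is then a sum of two star ratios. Fix $o,o',o'',o^*\in X_1$. Modulo two alternating sums, we have for $u,w\notin\{o,o',o''\}$ that
\[
c(uw)=c(ou)+c(ow)+c(o'o'')-c(oo'')-c(oo').
\]
Discard $o,o',o''$ and put $a'(u)=c(ou)c(oo^*)^{-1}$. For a fixed word $s'$ of bounded length we get the following.
\begin{enumerate}
\item[(d)] Up to reordering and cancelling letters, $c(uw)(s'a'(u)a'(w))^{-1}$ is a product of four star ratios of $X_1$, and $a'(u)^D$ is a product of $O(D)$ of them.
\end{enumerate}
For the second assertion, apply the first to the edges of a star ratio with centers $u$ and $o^*$. Reordering introduces $\poly$ commutators, each conjugated by $\poly$ letters. So both elements in (d) lie in $Q_r$ for some $r=\poly t$ with $r\ge8t$.

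\begin{lemma}\label{nosub}
No proper subgroup $K$ of $H$ is normalized by all colors and contains all commutators of colors and all star ratios of $X_1$.
\end{lemma}

\begin{proof}
Otherwise let $L'$ be generated by the colors. Passing from $H$ to a proper subgroup permits the loss of a further $200\Delta^3(|H|/2+m/|H|)$ vertices. We have lost at most $50\Delta^3|H|+10\Delta^2m/|H|+\sqrt m+3$. So (d) gives a well-behaved triple with groups $L'$ and $K\cap L'$, contradicting minimality.
\end{proof}

If $t=0$, the stabilizer $Q_0$ violates Lemma \ref{nosub}. Hence $t=\beta$ and $|H|>|S|>m/\beta$.

\begin{lemma}\label{linear}
If $r\le R\le|S|/16$, then $|Q_R|\le24R$. Some $Q_R$ with $R=\poly$ generates $H$. For any generating set inside $Q_{\poly}$, some element of $H$ has word length at least $m/\poly$.
\end{lemma}

\begin{proof}
Since $\sum_{g\in H}|Sg\cap S|=|S|^2$, we have $|Q_{2|S|/3}|\le3|S|/2<|H|$. Subadditivity now gives the last assertion.

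Let $R\le z\le|S|/2$, and suppose that no $g\in H$ has $z<\|g\|\le z+R$. Then $Q_zQ_R=Q_z$, and $Q_z$ is invariant under conjugation by colors. Its right stabilizer lies in $Q_z$, so it is proper and violates Lemma \ref{nosub}. Thus for $1\le i\le|S|/(8R)$ there is $g_i\in H$ with $4iR<\|g_i\|\le4iR+R$. The sets $g_iQ_R$ are disjoint subsets of $Q_{2|S|/3}$, whence $|Q_R|\le24R$.

Put $K_j=\langle Q_{jr}\rangle$. If $K_j=K_{j+1}$, then (a) and Lemma \ref{nosub} give $K_j=H$. If $K_1<\dots<K_{J+1}$, choose $g_j\in Q_{(j+1)r}\setminus K_j$. The $2^J$ ordered subproducts of $g_1\cdots g_J$ are distinct elements of $Q_{J(J+1)r}$. This is impossible for a suitable $J=O(\log r)$.
\end{proof}

\begin{lemma}\label{few}
There is $X'\subseteq X_1$, inside one class, on which $a'$ is constant and which has size at least $N/C'(\Delta)$. If $\Gamma$ is abelian, we can take $C'(\Delta)=\poly$.
\end{lemma}

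\begin{proof}
Let $Q_R$ be the generating set from Lemma \ref{linear}, and let $Z$ be the group of central elements $z$ of $H$ with $z^D=1$. Take a geodesic word of length at least $m/\poly$. At least $|Z|/\poly$ of its prefixes lie in one coset of $Z$. The subwords between consecutive such prefixes represent elements of $Z$. No non-empty collection of them has product $1$, since they are central and could then be deleted. Theorem \ref{dav} gives $|Z|\le\poly$.

Pass to a subset on which the class, the coset $a'(u)H$, and the map $g\mapsto a'(u)ga'(u)^{-1}$ from $Q_R$ to $Q_{R+8t}$ are constant. The first two cost a factor $\beta$ each. The third costs a function of $\Delta$, and nothing if $\Gamma$ is abelian. Fix $u_0$ in this subset. Then $z(u)=a'(u_0)^{-1}a'(u)$ is central in $H$, and $z(u)^D\in Q_{\poly}$ by (a), (c) and (d). At the cost of a factor $\poly$ we make $z(u)^D$ constant. Now $z(u)$ ranges over one coset of $Z$, and we make it constant too.
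\end{proof}

By (d), the colors on $X'$ lie in a translate of $Q_r$, so there are at most $24r$ of them. If $N/n$ is large in terms of $\Delta$, Theorem \ref{DS} (or \cite{CRST}) gives a monochromatic copy of $G$. It is zero-sum, and Theorem \ref{thm:all} follows.\qed

\section{The optimal constant}\label{sec:opt}

We continue with $\Gamma$ abelian and $N\ge2^{C\Delta}n$.

\subsection{Replacing colors by integers}

Let $T\subseteq Q_{2t}$ be the symmetric set of star ratios that occur on at least $m^{1/3}$ disjoint vertex sets in the pool. For each of the $\poly$ other star ratios, delete a maximal disjoint family of occurrences, and let $X_1$ be what remains. All star ratios of $X_1$ lie in $T$, so $T$ generates $H$ by Lemma \ref{nosub}. Lengths will refer to $T$.

Take $X'$ from Lemma \ref{few}. Subtracting a constant from $c$ does not change the sum of any copy. So by (d) we may assume that all colors on $X'$ have length at most $4$.

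Let $\Lambda$ be the kernel of $\ZZ^T\to H$. Its covering radius is at least $m/\poly$ by Lemma \ref{linear}. By Theorem \ref{transfer}, a shortest non-zero dual vector $y$ has length at most $\poly/m$. Let $q$ be the least positive integer with $qy$ integral, and put $\ell(z)=q\langle y,z\rangle$. Then $q$ divides $|H|$, we have $q\ge m/\poly$, and the coefficients of $\ell$ are at most $\poly$ in absolute value. As $y$ is primitive, $\ell(\Lambda)=q\ZZ$. So $\ell$ induces a surjection $H\to\ZZ_q$, whose kernel $K_0$ has order at most $m/q\le\poly$.

If $\ell(z)$ is within $R$ of $q\ZZ$, then the image of $z$ in $H$ has length at most some $R_0(\Delta,R)$. To see this, subtract a vector of $\Lambda$ to get $|\ell(z)|\le R$, and then a bounded vector to get $\ell(z)=0$. The lattice $\ker\ell$ has a bounded basis and maps into $K_0$, so coordinates in this basis can be reduced modulo $|K_0|$.

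Fix a word of length at most $4$ for each color on $X'$. This gives each edge an integer $\ell(uw)$ of absolute value at most $P=\poly$. Edges with the same value have colors in one coset of $K_0$. For an embedding $\varphi$ into $X'$, let $\ell(\varphi)$ be the sum of the values of its edges.

\begin{lemma}\label{range}
Any two embeddings $\varphi,\psi$ of $G$ into $X'$ satisfy $|\ell(\varphi)-\ell(\psi)|\le2q$.
\end{lemma}

\begin{proof}
Let $R=2\Delta P$. Forget the earlier moves, and for each $x\in T$ make $R_0(\Delta,R)$ moves with star ratio $x$. Starting from default candidates, we can then add any element of length at most $R_0$ to the total. Let $F$ be the bounded set of vertices of $G$ involved, and fix images in $X'$ for their other neighbors. Every completion inside $X'$ has its sum in $H$. So the edges meeting $F$ contribute a fixed element of $H$, for which we fix a word.

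Suppose that the lemma fails. Altering $\varphi$ and $\psi$ at boundedly many vertices gives two completions whose $\ell$-sums on $G-F$ differ by more than $q$. Pass from one to the other by moving one vertex at a time, through unused vertices of $X'$. Each step changes $\ell$ by at most $R$. At some step the total is therefore represented by a word whose value is within $R$ of $q\ZZ$. Switching candidates makes this total zero.
\end{proof}

Suppose that $q\ge m/100$. All averages $\ell(\varphi)/m$ lie in an interval $[\theta,\theta+2]$. Merge the colors with $\ell<\theta$ into one, and likewise those with $\ell>\theta+2$. Neither merged color contains $G$, and at most $300$ other colors remain. Theorem \ref{DS} with $302$ colors gives a zero-sum copy. So we may assume that $q<m/100$.

\subsection{If one value dominates}

Let $\mu$ be the average of $\ell$ on $X'$, and $\mu(u)$ its average at $u$. Choose $X''\subseteq X'$ of size at least $|X'|/\poly$ on which $\mu(u)+\mu(w)-\mu$ is always within $0.05$ of some $\theta$. Let $\ell_0$ be an integer nearest to $\theta$. An edge is \emph{good} if its value is $\ell_0$, and \emph{bad} otherwise.

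Take a cut $(V_1,V_2)$ of $G$ with at least $m/2$ edges. Suppose that an embedding $\varphi$ into $X''$ gives every cut edge a value above $\ell_0$. Let $\psi$ be a random embedding into $X'\setminus\varphi(V(G))$, and let $\varphi_i$ agree with $\varphi$ on $V_i$ and with $\psi$ elsewhere. In
\[
\ell(\varphi)+\ell(\psi)-\ell(\varphi_1)-\ell(\varphi_2)
\]
only cut edges contribute. One with image $uw$ under $\varphi$ contributes on average
\[
\ell(uw)+\mu-\mu(u)-\mu(w)+O(Pn/|X'|)\ge0.4.
\]
Since $0.2m>4q$, this contradicts Lemma \ref{range}. The same argument applies to values below $\ell_0$.

Put $n_1=8\Delta100^\Delta n$. By Theorem \ref{FS}, bad edges have density below $1/50$ in every subset of $X''$ of size at least $n_1$. Consequently:
\begin{equation}\label{dense}
\text{if $W\subseteq X''$ and $|W|\ge n_1$, fewer than $n_1$ vertices of $X''$ send more than $|W|/10$ bad edges to $W$.}
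\end{equation}
Otherwise $n_1$ such vertices and a suitable $n_1$-subset of $W$ would span bad density above $1/40$.

Choose $K\le K_0$ minimal such that some $Y\subseteq X''$ with $|Y|\ge|X''|(|K|/|K_0|)^3$ has all its good edges colored from one coset of $K$. Let $Y^\circ$ consist of the vertices of $Y$ with at most $|Y|/10$ bad edges to $Y$. Call $g\in K$ \emph{frequent} if it is the alternating sum of $5|K|^2$ disjoint good $4$-cycles in $Y^\circ$.

The frequent elements generate $K$. Suppose instead that they generate $K'<K$. Delete at most $20|K|^3$ vertices of $Y^\circ$ to destroy the good $4$-cycles with other sums, and take a remaining good edge $oo'$. Its ends have at least $|Y|/2$ remaining common good neighbors. Good edges among these satisfy $c(uw)\equiv c(uo')+c(ow)-c(oo')\pmod{K'}$. Fixing $c(uo)$ and $c(uo')$ modulo $K'$ leaves at least $|Y|/|K:K'|^3$ vertices, contradicting minimality.

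Take $|K|$ cycles for each frequent element, all disjoint, and assign them to edges of $G$ at pairwise distance at least $3$. If $uwu'w'$ is assigned to $xy$, give $x$ the candidates $u,u'$ and $y$ the candidates $w,w'$. Restrict the other neighbors of $x$ and $y$ to the common good neighborhood of the cycle.

Embed the rest of $G$ greedily into $Y$ along good edges, as in \cite{GRR0}. We maintain that a vertex with $j$ greedily embedded neighbors has at least $0.9^j|Y|/2$ possible images. By \eqref{dense}, each step need only avoid $\Delta n_1+2n$ vertices, which is possible for large $C$.

All the resulting sums lie in $K$. They form a translate of a sumset with one summand for each cycle, and that summand is non-constant modulo any subgroup missing the cycle's alternating sum. By Theorem \ref{kneser} the stabilizer is $K$. So zero is attained, which proves Theorem \ref{thm:opt}.\qed

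\section{Schemes in degenerate graphs}\label{sec:schemes}

From now on $G$ is $d$-degenerate. As $\ZZ_k\le\ZZ_m$, we may take $\Gamma=\ZZ_m$. This group has $\tau=m^{o(1)}$ subgroups, at most one of each order. Put
\[
\sigma=1/(360d^3),\qquad\gamma=1/(100d),\qquad t=m^\gamma.
\]
We choose constants $\beta,k_1,k_2,1/\pi,P,1/\eps,L,C$ in this order, each large in terms of $d$ and its predecessors. The host has $Cm$ vertices. The notation $O_d$ and $\Omega_d$ indicates bounds that do not depend on these choices.

\begin{lemma}\label{graph}
There are an integer $\nu$ and degrees $D,D'\le4d$ such that $G$ has:
\begin{enumerate}
\item[(i)] a vertex cover $V_0$ of size at most $4\nu$, containing all vertices of degree above $4d$;
\item[(ii)] an independent set $I$ of at least $\sigma m$ vertices of degree $D$, disjoint from $V_0$ if $\nu\le\sigma m$;
\item[(iii)] a matching $J$ of $\lfloor\sigma\nu\rfloor$ edges $v_iy_i$ with $\deg v_i=D'$, such that $y_i$ is the only neighbor of $v_i$ in $V(J)$, and no vertex of $J$ is in or adjacent to $I$.
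\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal matching $M$ of edges $v_iy_i$ with $\deg v_i\le4d$, and let $\nu=|M|$. Let $V_0$ consist of $V(M)$ and all vertices of degree above $4d$. By maximality $V_0$ is a cover, and it contains all neighbors of $V_0\setminus V(M)$. So $4d|V_0\setminus V(M)|\le2d|V_0|$, giving (i).

There is an independent set of at least $n/(8d(d+1))\ge m/(16d^3)$ vertices of one degree $D\le4d$. Each $v_i$ has neighbors in at most $4d$ other edges of $M$. So at least $\nu/(4d(8d+1))$ edges of $M$ have no such conflicts among them and share the value of $\deg v_i$. Split these evenly into $10d$ groups. Some group meets the closed neighborhoods of at most half of the independent set. Take $J$ from this group and let $I$ be the untouched vertices, removing $V_0$ if $\nu\le\sigma m$.
\end{proof}

A \emph{scheme} in a vertex set $X$ consists of a partial embedding $\varphi$ of $G$ and some \emph{free} vertices $v$, whose neighbors are all embedded. Each free vertex has a non-empty set $P_v$ of candidates. These sets are disjoint from each other and from the image of $\varphi$, and at most half of $X$ is used. Put
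\[
f_v(w)=\sum_{y\in N(v)}c(\varphi(y)w),\qquad A_v=f_v(P_v).
\]
The \emph{period} of the scheme is the stabilizer of $\sum_vA_v$. The next lemma shows that the matching $J$ can finish any scheme with a large period.

\begin{lemma}\label{finish}
There is a set $X$ of at least $Cm/(10d)$ vertices with the following property. If $\nu\ge\sqrt m$, every scheme in $X$ whose free vertices lie in $I$ has period of order less than $4m/(\sigma\nu)$.
\end{lemma}

\begin{proof}
Put $b(K)=Bm/\sqrt{|K|}$ for a large absolute constant $B$. Choose $K_0$ minimal such that, after deleting at most $100b(K_0)$ vertices, all alternating sums lie in $K_0$. Deleting two more vertices, we can write $c(uw)\equiv s+a(u)+a(w)\pmod{K_0}$. Choose $K_1\supseteq K_0$ minimal such that $D'a$ is constant modulo $K_1$ after at most $b(K_1)$ further deletions. Let $X_1$ be what remains.

For $K\not\supseteq K_1$ we define a \emph{$K$-gadget} as follows. If $K\not\supseteq K_0$, it is a $4$-cycle with alternating sum outside $K$. Otherwise it is a pair $w,w'$ with $D'(a(w)-a(w'))\notin K$. There are $b(K)/10$ disjoint $K$-gadgets in $X_1$. If not, deleting a maximal family would let us replace $K_0$ by $K\cap K_0$, or $K_1$ by $K\cap K_1$, because $b$ grows by a factor of at least $\sqrt2$.

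Form disjoint reserves $R_0,R_1,\dots$ by putting each vertex of $X_1$ into $R_j$ with probability $2^{-j/10}/40$. For $j=\lfloor\log_2|K|\rfloor$, the expected number of our $K$-gadgets inside $R_j$ is $\Omega(Bm|K|^{-0.9})$. By Chernoff's inequality, we may assume that there are at least $m/|K|+D'$ of them for every $K$, and that half of $X_1$ is unreserved. As $\Gamma/K_1$ is cyclic, $a$ takes at most $D'$ values modulo $K_1$. Let $X$ be the largest fiber among unreserved vertices. Translate $a$ so that, modulo $K_1$, we have $a\equiv0$ on $X$ and $D'a\equiv0$ on $X_1$.

Suppose that a scheme violates the lemma. Re-embed as necessary so that exactly the non-free vertices outside $J$ are embedded, all in $X$, keeping the neighbors of free vertices in place. While the period $K$ does not contain $K_1$, we perform the following round.

Assign $m/|K|+D'$ gadgets from the reserve for $K$ to unused edges $v_iy_i$ of $J$. For a cycle $uwu'w'$, map $y_i$ to whichever of $u,u'$ makes $f_{v_i}(w)\not\equiv f_{v_i}(w')\pmod K$. For a pair $w,w'$, any image of $y_i$ in $X$ achieves this. Make $v_i$ free with candidates $w,w'$. The elements $\deg(y_i)a(\varphi(y_i))$ lie in a subgroup of $\Gamma/K_1$ of order at most $D'$. So after undoing fewer than $D'$ of these assignments, they sum to zero there.

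By Theorem \ref{kneser} the period strictly grows in each round. Hence the rounds use different reserves, and they need at most $\sigma\nu/2+O(\log m)\le|J|$ edges. At the end, embed all remaining vertices in $X$. Every choice of candidates has its sum in $K_1$, and the period contains $K_1$. So zero is attained, a contradiction.
\end{proof}

From now on we work in $X$ and write $N=|X|$.

\section{Rows and cancellation}\label{sec:rows}

Set $c(uu)=0$. The \emph{row} of $u$ is the function $r_u(w)=c(uw)$ on $X$. For a tuple $U$ put $f_U=\sum_{u\in U}r_u$. For $f:X\to\Gamma$, let $\delta_K(f)$ be the least proportion of $X$ whose removal makes $f$ constant modulo $K$. We use
\[
\delta_{K+K'}(f\pm g)\le\delta_K(f)+\delta_{K'}(g),\qquad\delta_{K\cap K'}(f)\le\delta_K(f)+\delta_{K'}(f),
\]
and, for $U\in X^D$, the identity
\begin{equation}\label{ident}
Dr_u=f_U+\sum_{u'\in U}(r_u-r_{u'}).
\end{equation}
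Call $f$ \emph{$(k,\alpha)$-poor} if some $k$ values account for all but $\alpha N$ points.

\begin{lemma}
Fewer than $N/2$ rows are $(k_2,\eps)$-poor.
\end{lemma}

\begin{proof}
Otherwise give each such vertex its list of $k_2$ values, and take $q$ from Lemma \ref{cliques}. Sample $R=R(k_2,q)$ of these vertices. As $\eps$ is small, with probability at least $1/2$ every edge of the sample has its color in the lists of both ends. The sunflower lemma, applied to the lists, and Ramsey's theorem then give a monochromatic $K_{q+1}$ in the sample. So some vertex lies in $\Omega(N^q)$ such cliques of one color from its list. Lemma \ref{cliques} gives a monochromatic copy of $G$, a contradiction.
\end{proof}

Let $H(u)$ be the subgroup $H$ of least order such that
\[
\delta_H(r_u)\le\eps|H|^{-0.7}.
\]
Let $W(u)$ be the set on which $r_u$ lies in its most popular coset of $H(u)$. If $r_u$ is not $(k_2,\eps)$-poor, then $|H(u)|>k_2$. For a prime power $p^e>1$, a \emph{$p^e$-witness} for $U$ is an ordered pair $w,w'\in\bigcap_{u\in U}W(u)$ such that $p^e$ divides the order of $f_U(w)-f_U(w')$.

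Choose disjoint random sets $Z_1,Z_2\subseteq X$, each vertex entering each with probability $1/4$. By Chernoff's inequality and a union bound over polynomially many events, we may assume that both have size $(1/4+o(1))N$ and that the following hold for all $U\in X^D$.
\begin{itemize}
\item If $U$ has $\eta N^2$ $p^e$-witnesses with $\eta\ge m^{-0.8}$, then it has $\eta N/100$ disjoint ones inside $Z_1$.
\item Let $A$ be a coset or a set of at most $k_1$ elements. If $\{w:f_U(w)\notin A\}$ has density at least $m^{-0.8}$ in $X$, then it has at least half that density in $Z_2$.
\item The set $X^\circ$ of vertices outside $Z_1\cup Z_2$ whose rows are not $(k_2,\eps)$-poor has size at least $N/5$.
\end{itemize}

\subsection{Excluding small periods}

Put $\eps_1=\eps/(25D^2)$ and fix $h$ with $t\le h\le m$. A function $f$ has a \emph{defect} if it is $(k_1,\eps_1)$-poor, or if it is \emph{$K$-flat} for some $K$ with $\beta\le|K|\le h^{0.8}$. The latter means that $\delta_K(f)\le\eps_1|K|^{-0.9}$.

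\begin{lemma}\label{pools}
Let the neighbors of $I$ be embedded in $X^\circ$. Suppose that at least $|I|/8$ of the functions $f_v$, $v\in I$, are not $(k_1,\eps_1)$-poor. Suppose also that, whenever $\beta\le|K|\le h^{0.8}$, at least $|I||K|^{-0.05}/8$ of them are not $K$-flat. Then there are disjoint sets $P_v\subseteq Z_2$ such that
\[
\sum_{v\in I}(|A_v/K|-1)\ge m/|K|\qquad\text{for all $K$ with }|K|\le h^{0.8}.
\]
\end{lemma}

\begin{proof}
Take disjoint random $L$-subsets of $Z_2$. If $f_v$ is not poor, then $|A_v|>k_1$ with probability at least $1/2$. If it is not $K$-flat, then $|A_v/K|\ge2$ with probability at least $|K|^{-0.9}/2$. The joint probability of such events for two vertices is at most $1+O(1/m)$ times the product of their probabilities. So by Chebyshev's inequality each of these counts is at least half its mean, except with probability $O(m^{-0.2})$. There are at most $\tau+1$ counts.

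For $|K|<\beta$ the sum is then at least $(\sigma m/32)(k_1/\beta-1)\ge m$. For larger $K$ it is at least $\sigma m|K|^{-0.95}/32\ge m/|K|$.
\end{proof}

Let $Y\subseteq X^\circ$ consist of vertices with $|H(u)|\ge h$. A \emph{restriction} picks one defect and some $O\in Y^{D-1}$. It replaces $Y$ by the set of $u\in Y$ for which $f_O+r_u$ has that defect, provided this set is non-empty. The \emph{scales} are the intervals $[z,z^{1.1})$ with $z=\beta^{1.1^j}$, $j\ge0$.

\begin{lemma}\label{restrict}
In any sequence of restrictions, possibly interleaved with other passages to subsets, poorness is used at most once. Flatness is used at most $12$ times with $|K|$ in any one scale.
\end{lemma}

\begin{proof}
After one restriction for poorness, all differences $r_u-r_{u'}$ are $(k_1^2,2\eps_1)$-poor. A second one provides a poor $f_U$ with $U\in Y^D$. By \eqref{ident}, $r_u$ is then $(Dk_1^{2D+1},\eps)$-poor, which is impossible in $X^\circ$.

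Suppose that $1\le i\le12$ restrictions have been made at scale $z$, and let $M$ be the intersection of their subgroups. Then $\delta_M(r_u-r_{u'})\le2i\eps_1z^{-0.9}$ on $Y$. Let the next restriction at this scale use $K$, and put $K^+=\{x:Dx\in M+K\}$. By \eqref{ident}, $\delta_{K^+}(r_u)\le25D\eps_1z^{-0.9}$. If $|M+K|\le z^{1.2}$, then $|K^+|\le Dz^{1.2}<h$ and $\delta_{K^+}(r_u)\le\eps|K^+|^{-0.7}$. This contradicts the choice of $H(u)$. Hence
\[
|M\cap K|=|M||K|/|M+K|<|M|z^{-0.1}.
\]
The first subgroup has order below $z^{1.1}$, and the bound follows.
\end{proof}

To \emph{clean} $Y$, we restrict it as long as more than a proportion $\pi$ of the $f_U$ with $U\in Y^D$ have a defect. Since $\sum_K1/\min(\tau,|K|^2)<3$, each restriction can be chosen to keep a proportion at least $\pi/4$ for poorness, or $\pi/(4\min(\tau,|K|^2))$ for $K$-flatness. By Lemma \ref{restrict}, the logarithm of the total factor lost is
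\[
O\left(\log\log m+\log\tau\cdot\left(1+\log\frac{\log m}{\log\tau}\right)\right)=o(\log m).
\]

\subsection{Preventing cancellation}

In this subsection $Y\subseteq X^\circ$ consists of vertices with $h\le|H(u)|<2h$, where now $h\le t$ is allowed. Put $\eta=m^{-1/4}$ if $h\le t$, and $\eta=h^{-3/4}$ otherwise. A tuple is \emph{$p^e$-good} if it has at least $\eta N^2$ $p^e$-witnesses. It is \emph{$H$-good} if it is good for every prime power dividing $|H|$. Let $K(p,e)$ be the subgroup of elements whose order is not divisible by $p^{e+1}$.

Put $\zeta=(\eta h^{0.7})^{1/2}$. Then $\zeta\le m^{-\gamma/40}$, and $\zeta\le m^{-0.12}$ if $h\le t$. Let $\omega$ be the largest number of distinct prime factors of an integer below $2h$, and put $\kappa=(5D^2)^{-\omega}$. Since $\omega=o(\log h)$, we have both $\kappa=\Omega_d(h^{-0.01})$ and $\kappa\ge m^{-o(1)}$.

\begin{lemma}\label{large}
There is $Y_1\subseteq Y$ with $|Y_1|\ge\kappa|Y|/2$ such that all but a proportion $\zeta$ of the tuples $U\in Y_1^D$ have the following property. If $p>D$ and $p^e>1$ exactly divides $|H(u)|$ for every $u\in U$, then $U$ is $p^e$-good.
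\end{lemma}

\begin{proof}
For $p>D$, split $\{1,\dots,p-1\}$ into at most $D^2$ \emph{arcs}, according to the position of $x/p$ among the fractions with denominator at most $D$. A sum of between $1$ and $D$ terms from one arc is non-zero modulo $p$.

Let $p^e>1$ exactly divide $|H(u)|$. Call a pair $(w,w')$ \emph{blocked} for $u$ if it is not inside $W(u)$. Otherwise call it \emph{active} if $r_u(w)-r_u(w')$ has non-zero residue in $K(p,e)/K(p,e-1)\cong\ZZ_p$. Blocked pairs have density at most $2\eps|H(u)|^{-0.7}$. By minimality of $H(u)$, we have $\delta_{pH(u)}(r_u)>\eps p^{0.7}|H(u)|^{-0.7}$. So active pairs have density at least $\eps|H(u)|^{-0.7}/2$.

Independently for each $p>D$, choose a random arc and a random ordering of $X^2$. Keep $u$ if, for every $p>D$ dividing $|H(u)|$, its first active or blocked pair is active with residue in the chosen arc. Each vertex is kept with probability at least $\kappa$. Let $Y_1$ be the set of kept vertices.

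Suppose that all members of $U$ are kept and share the exact power $p^e$. Consider the first pair that is active or blocked for some member. It is blocked for none, and its non-zero residues lie in one arc, so it is a $p^e$-witness. A tuple without the stated property is therefore kept with probability $O(\omega\eta h^{0.7}/\eps)=O(\omega\zeta^2)$. If $b$ counts the kept tuples of this kind, then
\[
\EE\left(|Y_1|^D-b/\zeta\right)\ge(\kappa^D-O(\omega\zeta))|Y|^D\ge(\kappa|Y|/2)^D.
\]
An outcome attaining this bound proves the lemma.
\end{proof}

For small primes we give up a bounded index. Suppose that, for each $p\le D$, the exponent of $p$ in $|H(u)|$ is constant on $Y$, and let $e_p$ start at this value. Suppose that $e_p\ge1$ and more than a proportion $\pi$ of $Y^D$ is not $p^{e_p}$-good. We may then \emph{lower} $e_p$ as follows. Choose $O\in Y^{D-1}$ such that $(O,u)$ is not $p^{e_p}$-good for at least $\pi|Y|$ vertices $u$. Replace $Y$ by these vertices and decrease $e_p$ by one.

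\begin{lemma}\label{small}
There are $O_d(1)$ lowerings, even if they are interleaved with other passages to subsets. Throughout, for $u,u'\in Y$ and $p\le D$,
\begin{equation}\label{agree}
\delta_{K(p,e_p)}(r_u-r_{u'})\le2(D+1)\eps h^{-0.7}.
\end{equation}
\end{lemma}

\begin{proof}
Initially \eqref{agree} holds because $H(u)\subseteq K(p,e_p)$. If $U$ is not $p^e$-good, then
\[
\delta_{K(p,e-1)}(f_U)\le D\eps h^{-0.7}+2\eta\le(D+1)\eps h^{-0.7}.
\]
So lowering preserves \eqref{agree}. If $e_p$ can be lowered, then \eqref{ident} gives $\delta_{K(p,e_p)}(Dr_u)=O_d(\eps h^{-0.7})$. Hence $\delta_K(r_u)=O_d(\eps h^{-0.7})$ for $K=H(u)\cap K(p,e_p+D)$. By minimality of $H(u)$, the index of $K$ in it is $O_d(1)$. So $e_p$ has dropped by only $O_d(1)$.
\end{proof}

Let $H^+$ be a subgroup of every $H(u)$, $u\in Y$, with the same Sylow $p$-subgroups as they have for $p\le D$. When no lowering is possible, put
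\begin{equation}\label{defH}
H=H^+\cap\bigcap_{p\le D}K(p,e_p).
\end{equation}
By Lemma \ref{small}, $|H^+:H|\le C_0$ for some $C_0=O_d(1)$. Let $\xi$ be the probability that
\[
(H(u)+H(o))\cap(H(w)+H(o'))\ne H^+
\]
for independent uniform $u,w,o,o'\in Y$.

\begin{lemma}\label{mono}
Suppose that $\alpha=\xi+\eps h^{-0.7}N/|Y|$ is sufficiently small in terms of $d$. Then there are $s\in\Gamma$ and $Y^*\subseteq Y$ with $|Y^*|=\Omega_d(|Y|)$ such that, for every $u\in Y^*$,
\begin{enumerate}
\item[(i)] $c(uy)\in s+H$ for all but $|Y^*|/(50d)$ vertices $y\in Y^*$;
\item[(ii)] $c(uw)\in s+H(u)$ for all $w\in W(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compare $c(uw)$ with $c(oo')$, once through $c(uo)$ and once through $c(wo')$. With probability $1-O(\alpha)$ their difference lies in both $H(u)+H(o)$ and $H(w)+H(o')$, and hence in $H^+$. So one coset of $H^+$ contains the colors of all but a proportion $O_d(\alpha)$ of the pairs in $Y$.

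By \eqref{agree}, with probability $1-O_d(\alpha)$ all colors among $u,w,o,o'$ lie in this coset and
\[
c(uw)\equiv c(uo')+c(ow)-c(oo')\pmod H.
\]
Fix $o,o'$ for which this bound still holds. Pass to at least $|Y|/(2C_0^2)$ vertices $u$ on which $c(uo)$ and $c(uo')$ are constant modulo $H$. All but a proportion $O_d(\alpha)$ of their pairs have colors in one coset $s+H$. Delete the vertices for which more than a proportion $1/(100d)$ of the pairs are exceptional. This removes at most half of them and gives (i). As $\alpha$ is small, some $y$ as in (i) lies in $W(u)$, which gives (ii).
\end{proof}

\section{Finding a zero-sum embedding}\label{sec:final}

We first describe how Lemma \ref{mono} will be used. Subtract $s$ from $c$, which changes neither the sums of copies nor the notions above. Suppose that $\nu\le\sigma m$ and $|V_0|\le|Y^*|/(50d)$. Suppose also that all but a proportion $O_d(\pi)$ of the tuples in $(Y^*)^D$ are \emph{typical}, in a sense specified in each case below.

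\emph{Placing the cover.} Embed $V_0$ into $Y^*$ in a degeneracy order. Choose each image uniformly among the unused vertices whose edges to the earlier neighbors have colors in $H$. There are always at least $|Y^*|/2$ choices, so the neighborhood of $v\in I$ lands on a given tuple with probability at most $(2/|Y^*|)^D$. As $\pi$ is small, we can fix an outcome in which half of $I$ have typical neighborhoods.

\emph{Balancing.} Call an element \emph{small} if its order is at most $t^{4d}=m^{0.04}$. A cyclic group has at most $m^{0.08}$ small elements. Suppose that $|H(u):H|\le t$ on $Y^*$, and that only $o(m)$ vertices of $Z_1$ are in use. Then any set of vertices $v\notin V_0$ can be embedded in $Z_1\cup Y^*$ so that their edges sum to an element of $H$.

Indeed, first put each $v$ in $Z_1\cap\bigcap_{y\in N(v)}W(\varphi(y))$. By (ii), its contribution $x$ is small in $\Gamma/H$. By (i), it also has at least $|Y^*|/2$ unused positions in $Y^*$ with contribution in $H$. For each $x$, move fewer than $\operatorname{ord}(x)$ vertices to such positions, so that the number still contributing $x$ is divisible by $\operatorname{ord}(x)$. At most $m^{0.12}$ vertices move, and we will always have $|Y^*|\ge m^{0.9}$.

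At least $N/10$ vertices of $X^\circ$ have $|H(u)|\le t$, or at least $N/10$ have $|H(u)|>t$. We treat these cases in turn, starting from the corresponding vertices.

\subsection{If many rows have small subgroups}

For some power of two $h$, with $k_2/2<h\le t$, at least $N/(20\log_2^2(2h))$ of these vertices have $h\le|H(u)|<2h$. Let $Y$ be the set of them.

Suppose that $m^{0.55}$ vertices of $I$ have their neighborhoods embedded as $H$-good tuples of $Y$. For each $p^e$ exactly dividing $|H|$, take $\lceil\sqrt m\rceil$ fresh such vertices and give them disjoint $p^e$-witnesses in $Z_1$ as candidates. The differences $f_v(w)-f_v(w')$ are small, so one difference $x$ occurs at least $\operatorname{ord}(x)$ times. Keeping that many of these vertices for each $p$ gives a scheme whose period contains $H$.

If the values $f_v(w),f_v(w')$ are themselves small, we can do more. One pair of values occurs at least $m^{0.34}$ times, and we keep a number of its occurrences equal to the product of the two orders. Then
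\begin{equation}\label{block}
\textstyle\sum_vA_v\text{ is a subgroup containing }H.
\end{equation}

\emph{Case 1: $h\ge4C_0m/(\sigma\nu)$.} Here $\nu\ge\sqrt m$. Pass to a subset on which $H(u)=H^+$ is constant, losing a factor at most $\tau$. Apply Lemma \ref{large} and lower as long as possible. We keep $m^{1-o(1)}$ vertices, and all but a proportion $O_d(\pi)$ of their tuples are $H$-good, with $H$ as in \eqref{defH}. Embed the neighbors of $\lceil m^{0.6}\rceil$ vertices of $I$ at random into this set. The construction above gives a period of order at least $h/C_0$, contradicting Lemma \ref{finish}.

\emph{Case 2: $h<4C_0m/(\sigma\nu)$.} Now $|V_0|=O_d(m/h)$, and $\nu\le\sigma m$ because $k_2$ is large. Apply Lemma \ref{large}. Then fix the exponent in $|H(u)|$ of each prime $p\le P$, losing a factor at most $(2+\log_2h)^P$.

Next we pass to a spread family, in the spirit of \cite{ALWZ}. As long as some unfixed prime $p$ has an exponent $e\ge1$ shared by a proportion at least $p^{-0.6e}$ of the vertices, keep these vertices and declare $p$ fixed. This loses a factor at most $(2h)^{0.6}$ in total. Afterwards each unfixed prime $p$ divides $|H(u)|$ for a proportion at most $3p^{-0.6}$ of the vertices.

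Let $H^+$ be the product of the fixed Sylow subgroups, and lower as long as possible. The resulting set $Y$ satisfies
\[
|Y|\ge c_1Nh^{-0.65},\qquad\xi\le\pi^{-O_d(1)}\sum_{p>P}p^{-1.2},
\]
where $c_1>0$ depends only on $d$, $\pi$ and $P$. By the choice of $P$ and then $\eps$, Lemma \ref{mono} applies. By the choice of $C$, we have $|V_0|\le|Y^*|/(50d)$.

Call a tuple typical if it is $H$-good. The exceptions of Lemma \ref{large} form a proportion $O(\zeta t^{0.65D})=o(1)$ of $(Y^*)^D$, and those at primes $p\le D$ a proportion $O_d(\pi)$. So we can place the cover. By Lemma \ref{mono}(ii) the values of witnesses are small, and we choose free vertices satisfying \eqref{block}. Balance all other vertices outside $V_0$. The edges avoiding the free vertices then sum to an element of $H$, and \eqref{block} lets us cancel it. This is a zero-sum copy.

\subsection{If many rows have large subgroups}

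\emph{Case 3: $\nu\ge m^{1-\gamma/2}$.} Take $h=t$. It suffices to meet the hypotheses of Lemma \ref{pools}. Theorem \ref{kneser} then gives a period of order above $t^{0.8}\ge4m/(\sigma\nu)$, contradicting Lemma \ref{finish}. Call a vertex of $G$ a \emph{hub} if its degree is at least $\sqrt m$. There are at most $2\sqrt m$ hubs.

Suppose that half of $I$ have only hubs as neighbors. Clean our set, and embed the hubs at random into the $m^{1-o(1)}$ vertices that remain. In some outcome, at least $|I|/4$ of the functions $f_v$ have no defect. Embed the other neighbors of $I$ anywhere in $X^\circ$.

Otherwise half of $I$ have a neighbor that is not a hub. This time we make a restriction whenever it keeps a proportion at least $1/2$ for poorness, or $1-|K|^{-0.05}$ for $K$-flatness. By Lemma \ref{restrict}, and since $\beta$ is large, the final set $Y$ has size at least $N/40$. For every $O\in Y^{D-1}$ and uniform $u\in Y$, the function $f_O+r_u$ is now not poor with probability above $1/2$. It is not $K$-flat with probability above $|K|^{-0.05}$.

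Embed the hubs in $Y$ arbitrarily, and the other neighbors of $I$ by a random injection into the rest of $Y$. If $v$ has a non-hub neighbor, these probability bounds hold for $f_v$ up to $O(m^{-1/2})$. Events at two vertices with no common non-hub neighbor have covariance $O(1/m)$. So each count in Lemma \ref{pools} has variance $O(m^{3/2})$ and mean at least $m^{0.99}$. By Chebyshev's inequality, all the hypotheses hold together in some outcome.

\emph{Case 4: $\nu<m^{1-\gamma/2}$.} Pass to a subset on which $H(u)=H^+$ is constant, and put $h=|H^+|>t$. Apply Lemma \ref{large}, then clean and lower until neither is possible. We keep $m^{1-o(1)}$ vertices, and $\xi=0$. So Lemma \ref{mono} applies, and $|V_0|=o(|Y^*|)$. Call $U$ typical if it is $H$-good and $f_U$ has no defect, and place the cover.

Make all of $I$ free, with the candidates in $Z_2$ given by Lemma \ref{pools}. For each $p^e$ exactly dividing $|H|$, add disjoint $p^e$-witnesses from $Z_1$ to the candidates of $\lceil mh^{-0.8}\rceil$ vertices. This is possible because $mh^{-0.8}\log m=o(\eta N)$. Finally, balance all vertices outside $V_0$, and for $v\in I$ add the resulting position to $P_v$. One choice of candidates now has its sum in $H$.

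Let $K$ be the period. By Theorem \ref{kneser} and Lemma \ref{pools}, $|K|>h^{0.8}$. If $H\not\subseteq K$, then some $p^e$ exactly dividing $|H|$ does not divide $|K|$. Its witnesses make more than $m/|K|$ of the sets $A_v$ non-constant modulo $K$, contradicting Theorem \ref{kneser}. Hence $H\subseteq K$, and zero is attained. This completes the proof of Theorem \ref{thm:deg}.\qed

\section{Conclusion and further work}\label{sec:conc}

The proof of Theorem \ref{thm:deg} relies on a cyclic group having few subgroups, and on each Sylow subgroup having a single chain of them. Both properties fail for $\ZZ_p^r$, and the conjecture of \cite{KLMS} remains open there. The difficulty already appears for graphs with a vertex cover of bounded size.

\begin{problem}
Fix a graph $F$, and let $G$ be the disjoint union of $F$ and $K_{2,n}$. Is $R(G,\Gamma)=O_F(n)$ for every abelian group $\Gamma$ whose order divides $e(G)$?
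\end{problem}

Section \ref{sec:opt} uses commutativity to turn colors into integers, and it needs $n$ to be large.

\begin{problem}
Does $R(G,\Gamma)\le2^{O(\Delta)}v(G)$ hold for all graphs $G$ of maximum degree $\Delta$ and all finite groups $\Gamma$ whose order divides $e(G)$?
\end{problem}

\appendix

\section{Proof of Lemma \ref{cliques}}

The layering and the random greedy embedding below follow Lee \cite{Lee}, whose theorem is known to extend to more colors (see \cite{BG}). We obtain the host sets by dependent random choice from a clique; compare \cite{DS}. Implied constants depend on $d$ and $\alpha$.

Put $r=d+1$, $b=4d$, $s=10b^2$ and $q=rs$. View an ordered $q$-clique as $r$ blocks $T_1,\dots,T_r$ of size $s$. Let $B_j$ be the common neighborhood of the blocks other than $T_j$. For a tuple $Q$ of at most $b$ vertices from $\bigcup_{i\ne j}B_i$, let $N_j(Q)$ be its common neighborhood in $B_j$, and put $\rho_j(Q)=N/|N_j(Q)|$.

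Since $T_j\subseteq N_j(Q)$, there are at most $|N_j(Q)|^s$ choices of $T_j$ once $Q$ and the other blocks are given. Averaging over cliques, we can fix one for which
\begin{equation}\label{moment}
\sum_j\sum_QN^{-|Q|}\rho_j(Q)^s=O(1).
\end{equation}
In particular, $\rho_j(Q)=O(N^{1/(10b)})$ for all $j$ and $Q$.

Let $V_1$ be the set of vertices of $G$ of degree at most $b$, let $V_2$ be the corresponding set in $G-V_1$, and so on. Then $|V_i|\le2^{1-i}n$. Properly color $G$ with $r$ colors, and let $V_{ij}$ be the part of $V_i$ with color $j$.

Form disjoint random host sets $R_{ij}$, putting each vertex into $R_{ij}$ with probability $p_i=a2^{-i/(4b)}$ for a small $a=a(d)$. All relevant $p_i$ are $\Omega(N^{-1/(4b)})$. By Chernoff's inequality, with probability at least $1/2$ we have $|N_j(Q)\cap R_{ij}|\ge p_i|N_j(Q)|/2$ for all $i,j,Q$. We condition on this event.

Process the sets $V_{ij}$ one at a time, in decreasing order of $i$. Each $x\in V_{ij}$ has at most $b$ earlier neighbors. Let $Q_x$ be the tuple of their images, and put $\rho(x)=\rho_j(Q_x)$. Treat the vertices of $V_{ij}$ in decreasing order of $\rho(x)$. If at least half of $N_j(Q_x)\cap R_{ij}$ is unused, map $x$ to a uniformly random unused vertex of this set. Otherwise record a \emph{failure}, and choose uniformly from the whole set. Given the past, any particular image has probability at most $4\rho(x)/(p_iN)$.

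Let $y$ range over the earlier neighbors of $x$, and write $R_y,p_y$ for their host sets and probabilities. Conditioning step by step gives
\[
\EE\,\frac{\rho(x)^{2b}}{\prod_y\rho(y)}\le\sum_{Q=(q_y)}\rho_j(Q)^{2b}\,\EE\prod_y\frac{4\cdot\mathbf 1[q_y\in R_y]}{p_yN}\le M
\]
for a constant $M\ge1$. Here tuples with distinct entries contribute $O(1)$ by \eqref{moment}, and the others contribute $O(N^{-1+1/5+1/4})$. By the Cauchy--Schwarz and H\"older inequalities and induction,
\[
\EE\rho(x)^b\le M^{1/2}\Big(\EE\prod_y\rho(y)\Big)^{1/2}\le M.
\]

If the $l$-th vertex $x$ of $V_{ij}$ fails, then $l\rho(x)\ge p_iN/4$. By our ordering, $\sum_{x'\in V_{ij}}\rho(x')\ge p_iN/4$. By Markov's inequality, the probability of any failure is at most
\[
\sum_{i,j}\frac{4M2^{1-i}n}{p_iN}=O(n/N).
\]
This is less than $1$ when $N/n$ is large, and a run without failures is an embedding.\qed

\end{document}
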